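# Ping-pong and disc swaps: short proofs of the Adams–Schoenfeld theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adams and Schoenfeld proved that hyperbolic two-bridge knot complements contain no embedded orientable totally geodesic surface. Their proof rests on the Hatcher–Thurston classification of incompressible surfaces. We give a one-page proof that uses only the fact that the knot group is generated by two meridians: such a surface would make the group free. We also give a short proof of their theorem that essential rigid 2-orbifolds can be made totally geodesic.

## 1. Introduction

The paper [AS] contains two theorems. We prove both, independently of each other and of [AS].

**Theorem A** ([AS, Theorem 4.1]). *The complement of a hyperbolic two-bridge knot contains no properly embedded orientable totally geodesic surface, closed or cusped.*

The *rigid* hyperbolic 2-orbifolds are the *turnovers* $S^2(p,q,r)$ and the *mirrored* orbifolds $D^2(;p,q,r)$ and $D^2(m;n)$, of negative Euler characteristic. Labels may be $\infty$. *Essential* means $\pi_1$-injective.

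**Theorem B** ([AS, Theorem 2.1]). *Let $Q$ be an essential rigid hyperbolic 2-orbifold embedded in $O=\mathbb H^3/\Gamma$, where $\Gamma<\mathrm{PSL}_2(\mathbb C)$ is discrete. Then an isotopy of $O$ preserving the singular set carries $Q$ to one of the following:*

1. *a totally geodesic suborbifold;*
2. *the frontier of a regular neighbourhood of a totally geodesic mirrored suborbifold. This happens only if $Q$ is a turnover.*

Alternative 2 is omitted in [AS] but is necessary; it is recorded in [R, §2]. Indeed, such a frontier is an essential turnover whose group preserves just one geodesic plane, and that plane projects to the mirrored orbifold. The omission does not affect the construction of totally geodesic Seifert surfaces in [AS]. A Seifert surface has one boundary curve on each cusp, whereas the frontier of a regular neighbourhood has an even number.

### Previous proofs

The only proof of Theorem A that I know is the original one. It takes the Hatcher–Thurston classification [HT], finds an essential disc or annulus in the complement of the surface according to its continued fraction, and reaches a contradiction by doubling. Later work quotes this theorem [LP] or, like the related computation of guts in [AZ], again starts from [HT]. The closed case is also covered by [MR].

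For Theorem B, the fact that the group of $Q$ preserves a plane is classical [M, IX.C], and the case of thrice-punctured spheres is due to Adams [A]. The proof in [AS] builds the plane from half-turn axes. It then removes intersections using irreducibility of the orbifold and unknottedness of singular arcs and cusps. Finally, it asserts that an isotopy in $\mathbb H^3$ can be made equivariant.

### What is new

The main simplification is the proof of Theorem A. It needs no classification of surfaces, continued fractions, diagrams or doubling, and it treats all boundary slopes and numbers of sheets together. It also excludes totally geodesic Seifert surfaces for two-bridge links. The tools are Klein's ping-pong lemma and elementary facts about trees [S]. Cases 1 and 2 below are standard ping-pong configurations (compare [CM]), and [BW] applies trees to two-generator 3-manifold groups in another setting. The point here is that geometry leaves only one further configuration, which one change of generators handles.

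For Theorem B the gain is more modest. A disc swap, in the spirit of Kakimizu's argument for Seifert surfaces [K], reduces the isotopy of turnovers to one standard fact about products. Orbifold irreducibility and equivariant isotopy are not needed, and cone points and cusps are treated alike. The use of real traces is classical, and the use of limit circles follows [A, AS].

## 2. Proof of Theorem A

### Ping-pong

Let a group act on a nonempty set $V$. Call $X\subset V$ *$g$-wandering* if $g^nX\cap X=\emptyset$ for all $n\ne0$.

**Lemma** (Klein). *If $V$ is the union of a $g$-wandering set $X$ and an $h$-wandering set $Y$, then $\langle g,h\rangle$ is free.*

*Proof.* We may take $Y=V\setminus X$. Since $V$ is not wandering, $X\neq\emptyset$. For $n\ne0$ we have $g^nX\subset Y$ and $h^nY\subset X$. Every nontrivial reduced word is conjugate to one that begins and ends with a nonzero power of $g$. Such a word sends $X$ into $Y$, so it is not the identity. ∎

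In a tree, wandering sets of vertices arise as follows.

> $(*)$ Suppose that $g$ fixes a vertex $v$, and that $E$ is a $g$-wandering set of edges, all at the same distance from $v$. Then the vertices whose path from $v$ uses an edge of $E$ form a $g$-wandering set.

This holds because a path from $v$ has at most one edge at that distance.

### The dual tree

Write the knot complement as $\mathbb H^3/\Gamma$. The group $\Gamma$ is torsion-free and is generated by two meridians $a,b$, which are conjugate parabolics. Their fixed points are distinct, since $\Gamma$ is not abelian. Also, $\Gamma$ is not free, since it contains $\mathbb Z^2$.

Suppose that $S$ is a surface as in the theorem. Its preimage in $\mathbb H^3$ is a locally finite family of disjoint geodesic planes, which we call *walls*. Let $T$ be the dual tree, with one vertex for each complementary region and one edge for each wall. The action of $\Gamma$ on $T$ has four properties.

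**(i) No element inverts an edge.** The surface $S$ is orientable, hence two-sided.

**(ii) No vertex is fixed by all of $\Gamma$.** Otherwise an orbit in $\mathbb H^3$ would lie in a half-space, whereas the limit set of $\Gamma$ is the whole sphere.

**(iii) If $g^nW=W$ for a wall $W$ and some $n\neq0$, then $gW=W$.** If $g$ is loxodromic, its axis lies in both $W$ and $gW$, so these walls coincide. If $g$ is parabolic, normalize it to $z\mapsto z+t$. Then $\partial W$ is a line parallel to $t$, which $g$ preserves.

By (i), each $g\in\Gamma$ either has a nonempty fixed subtree, in which case we put $\ell(g)=0$, or translates a unique line of $T$, its *axis*, by an integer $\ell(g)\ge1$ [S, I.6.4].

**(iv) If $a$ and $b$ have axes in $T$, these share at most one edge.** Normalize $a$ to be a Euclidean translation. A wall $W$ on its axis separates $a^{-1}W$ from $aW$. If $W$ were a hemisphere, one of these two congruent hemispheres would lie under it, which is impossible. So $\partial W$ contains the fixed point of $a$. The same holds for $b$. A wall on both axes therefore contains the geodesic joining the two fixed points, and at most one wall does so.

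### The contradiction

Since $a$ and $b$ are conjugate, $\ell(a)=\ell(b)=:\ell$. By (iv), one of the following three cases occurs. In each we apply the Lemma to the vertex set of $T$ and conclude that $\Gamma$ is free.

**Case 1: $\ell=0$.** By (ii), the fixed subtrees of $a$ and $b$ are disjoint. Let $e$ be an edge on the shortest path between them. Neither $a$ nor $b$ fixes $e$, so by (iii) no nonzero power of either does. By $(*)$, the side of $e$ containing $\mathrm{Fix}(b)$ is $a$-wandering, and the other side is $b$-wandering.

In the remaining cases, let $A,B$ be the axes of $a,b$, and let $\pi_A,\pi_B$ be the nearest-point projections onto them.

**Case 2: $\ell\ge1$, and the axes share fewer than $\ell$ edges.** The segment $I=\pi_A(B)$ equals $A\cap B$ if the axes meet, and is a single vertex otherwise. It is shorter than $\ell$, so $\pi_A^{-1}(I)$ is $a$-wandering. Likewise, with $J=\pi_B(A)$, the set $\pi_B^{-1}(J)$ is $b$-wandering. These two sets cover the vertices: if $\pi_A(x)\notin I$, then the shortest path from $x$ to $B$ meets $A$, so $\pi_B(x)\in J$.

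**Case 3: $\ell=1$, and the axes share exactly one edge $e=[u,v]$.** Inverting $a$ or $b$ if necessary, assume that $au=bu=v$. Then
$$c=ba^{-1}$$
fixes $v$, and $\Gamma=\langle a,c\rangle$. The two edges of $A$ at $v$ are $e$ and $ae$. We claim that $\{e,ae\}$ is $c$-wandering.

If $c$ fixed $e$, then $a^{-1}e=b^{-1}e$. If $c$ fixed $ae$, then $be=ae$. Either would be a second common edge of the axes. So by (iii), no nonzero power of $c$ fixes $e$ or $ae$. Nor can a power of $c$ send one of these edges to the other: if $c^n(ae)=e$, then $c^na$ preserves $e$ and sends $u$ to $v$, contrary to (i). This proves the claim.

By $(*)$, the vertices whose path from $v$ begins with $e$ or $ae$ form a $c$-wandering set. The remaining vertices form $\pi_A^{-1}(v)$, which is $a$-wandering.

In every case $\Gamma$ is free, a contradiction. ∎

**Remark (links).** Conjugacy of $a$ and $b$ was used only to get $\ell(a)=\ell(b)$. A two-bridge link group is also generated by two meridians. Each crosses a Seifert surface once, so it moves some vertex of $T$ to a neighbour and has $\ell=1$. Hence *no hyperbolic two-bridge link has a totally geodesic Seifert surface.*

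## 3. Proof of Theorem B

As in [AS], a label $\infty$ denotes an end with parabolic holonomy that runs out a cusp. Suborbifolds are tame and are vertical in small cusp neighbourhoods. General position and regular neighbourhoods are taken with these cusp neighbourhoods cut off. The *marked points* of a turnover are its cone points and punctures. A *lift* is a component of the preimage in $\mathbb H^3$.

We use the following special case of [W, Proposition 3.1].

> **(W)** Let $F$ be a compact pair of pants. Consider finitely many disjoint properly embedded pairs of pants in $F\times\mathbb R$, each with one essential boundary curve in each annulus of $\partial F\times\mathbb R$. Then they are simultaneously isotopic to level surfaces.

Waldhausen's incompressibility hypothesis is automatic here, since every essential simple closed curve in a pair of pants is boundary-parallel. In Step 5 we also use Alexander's theorem that a tame sphere in a 3-ball bounds a ball, and the fact that the unknot has no nontrivial connected summand.

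Fix a lift $\widetilde Q$. It is a topological plane with stabilizer $\Lambda\cong\pi_1(Q)$. Let $\Delta\le\Lambda$ be the subgroup that preserves its sides. For all three types of $Q$, the quotient $\widetilde Q/\Delta$ is a turnover. Thus $\Delta=\langle x,y\rangle$, where the loops $x,y,xy$ around the marked points are elliptic or parabolic. The group $\Delta$ is not virtually abelian, so it is nonelementary.

### Step 1. The invariant plane

A pair in $\mathrm{SL}_2(\mathbb C)$ with no common eigenvector is determined up to conjugacy by $\operatorname{tr}x$, $\operatorname{tr}y$ and $\operatorname{tr}xy$. This classical fact follows from the normal form
$$x=\begin{pmatrix}\lambda&1\\0&\lambda^{-1}\end{pmatrix},\qquad y=\begin{pmatrix}\mu&0\\t&\mu^{-1}\end{pmatrix}.$$

Our three traces are real, so $(x,y)$ is conjugate to $(\bar x,\bar y)$. Hence some orientation-reversing isometry $\sigma$ commutes with $\Delta$. Since $\Delta$ has trivial centralizer in $\mathrm{PSL}_2(\mathbb C)$, we have $\sigma^2=1$. The fixed set of $\sigma$ is thus a $\Delta$-invariant point or plane. As $\Delta$ is infinite and discrete, it is a plane $P$.

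An elliptic or parabolic element that swaps the sides of $P$ has order two. At most one of $x,y,xy$ has order two, and any two of them generate $\Delta$. So $\Delta$ preserves the sides of $P$ and acts on $P$ as a Fuchsian group.

The elements $x,y,xy$ generate pairwise nonconjugate maximal cyclic subgroups, so they give three distinct cone points or cusps of $P/\Delta$. The equality $\chi(P/\Delta)=\chi(\Delta)=\chi(\widetilde Q/\Delta)$ leaves no room for genus, further cone points or further ends. So $P/\Delta$ is a turnover of finite area, and $\Delta$ has limit set $\partial P$. Since $\Lambda$ normalizes $\Delta$, it also preserves $P$.

### Step 2. Sheets

Call a $\Delta$-invariant topological plane $\Pi\subset\mathbb H^3$ a *sheet* if $\Pi/\Delta$ is a turnover embedded in $\mathbb H^3/\Delta\cong(P/\Delta)\times\mathbb R$. For example, $\widetilde Q$ is a sheet. Every sheet lies within bounded distance of $P$, since its quotient is compact apart from vertical ends.

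The marked points of $\Pi/\Delta$ carry nonconjugate maximal cyclic subgroups. So exactly one lies on each of the three singular lines or cusps of $\mathbb H^3/\Delta$. Removing neighbourhoods of these lines and cusps leaves $F\times\mathbb R$, and (W) applies. It gives:

**(a)** A sheet separates the points far from $P$ on one side from the points far from $P$ on the other.

**(b)** The region between two disjoint sheets lies within bounded distance of $P$, and its quotient by $\Delta$ is a product, turnover $\times\,[0,1]$.

### Step 3. The image of $P$ is embedded

Suppose that $gP$ crosses $P$ for some $g\in\Gamma$. The plane $g\widetilde Q$ accumulates on all of $g\,\partial P$, so it has points far from $P$ on both sides. By (a) it meets $\widetilde Q$. Then $g\in\Lambda$, so $gP=P$, a contradiction. Hence, with $\Lambda'=\mathrm{Stab}_\Gamma(P)$, the quotient $Q'=P/\Lambda'$ is an embedded totally geodesic suborbifold of $O$.

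Since $P/\Delta$ has finite area, $\Delta$ has finite index in $\Lambda'$. The finitely many $\Lambda'$-translates of $\widetilde Q$ are disjoint, so by (a) they are linearly ordered from one side of $P$ to the other. An element of $\Lambda'$ that preserves the sides of $P$ preserves this order. It therefore preserves $\widetilde Q$ and its sides, and so lies in $\Delta$. Thus $\Delta$ is exactly the side-preserving subgroup of $\Lambda'$.

There are two possibilities.

- If $\Lambda'=\Delta$, then $Q'$ is a turnover. Put $Q^*=Q'$.
- Otherwise $Q'$ is the quotient of $P/\Delta$ by an orientation-reversing involution. This fixes one or three marked points, so it is a reflection and $Q'$ is mirrored. Let $Q^*$ be the frontier of a regular neighbourhood $U$ of $Q'$.

Say that a turnover in $O$ has *type $\Delta$* if it is essential and has a lift with stabilizer $\Delta$. In both cases $Q^*$ has type $\Delta$.

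### Step 4. Any two turnovers $Q_1,Q_2$ of type $\Delta$ are isotopic

*Suppose first that they are disjoint.* Comparing limit sets shows that their lifts within bounded distance of $P$ are the $\Lambda'$-translates of the two given lifts. These are two or four disjoint sheets, each with stabilizer $\Delta$. Choose two adjacent ones, one covering $Q_1$ and one covering $Q_2$.

By (b), the region $R$ between them contains no other lift of $Q_1$ or $Q_2$. Its stabilizer preserves the one lift of $Q_1$ in $\partial R$, and so equals $\Delta$. Thus the product $R/\Delta$ embeds in $O$, and $Q_1$ is parallel to $Q_2$.

*In general,* make $Q_1$ and $Q_2$ transverse, and disjoint near the singular set and in the cusps. This is possible in the cusps because their boundary curves there have the same slopes. We induct on the number of intersection circles.

Every simple closed curve on a turnover bounds a disc with at most one marked point. Choose an intersection circle $\gamma$ bounding an innermost such disc $D_2\subset Q_2$, and let $D_1\subset Q_1$ be such a disc bounded by $\gamma$. Give an unmarked disc the label $1$. The two discs have the same label $n$, namely the order of $\gamma$ in $\Gamma$.

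Push $(Q_1\setminus D_1)\cup D_2$ slightly off $Q_1$ and off $D_2$. This gives an embedded turnover $Q_3$ that is disjoint from $Q_1$ and meets $Q_2$ in fewer circles. Both $\pi_1(Q_1)$ and $\pi_1(Q_3)$ are obtained from $\pi_1(Q_1\setminus D_1)$ by imposing $\gamma^n=1$, with no relation if $n=\infty$. So $Q_3$ has type $\Delta$. It is isotopic to $Q_1$ by the disjoint case, and to $Q_2$ by induction.

If $Q$ is a turnover, it is therefore isotopic to $Q^*$. This proves Theorem B for turnovers.

### Step 5. Mirrors

Now let $Q$ be mirrored, so that $\Lambda=\Lambda'\neq\Delta$. An element of $\Lambda\setminus\Delta$ swaps the sides of both $\widetilde Q$ and $P$, so its fixed points lie on both. Hence $Q$ and $Q'$ have the same mirror boundary $C$.

The frontier of a regular neighbourhood of $Q$ has type $\Delta$, so Step 4 moves it to $Q^*$. The isotopy preserves $C$, which is a union of singular edges. It therefore carries the neighbourhood to the side of $Q^*$ containing $C$, namely $U$. It remains to move $Q$ to $Q'$ inside $U$.

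Straighten the ends of $Q$, and fill in each cusp of $U$ by an edge labelled $\infty$, to be deleted afterwards. The underlying space of $U$ is then a ball, in which $Q$ and $Q'$ are discs bounded by the circle $C$. The singular set consists of:

- the circle $C$;
- a *leg* from each corner of $C$ to $\partial U$;
- if there is just one corner, an unknotted proper arc $L$ crossing $Q'$ once.

By Step 2, the interior of $Q$ misses the legs, and crosses $L$ once when $L$ is present.

*The collars of $C$.* In a small sphere about a corner, there is only one isotopy class of arc that joins the two points of $C$ and avoids the leg. So we can make $Q$ and $Q'$ agree near the corners. Along each side $s$ of $C$, their collars then differ by an integer number $t_s$ of full twists.

Close $s$ to a loop $z$ using the two adjacent legs and an arc in $\partial U$; if there is only one corner, take $z=C$. Up to sign, $t_s$ is the difference between the linking numbers with $z$ of the push-offs of $C$ into $Q$ and into $Q'$. Both push-offs bound discs that miss $z$, so $t_s=0$. We may therefore assume that $Q$ and $Q'$ share a collar of $C$.

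*The remaining discs.* Let $D\subset Q$ and $D'\subset Q'$ be the complements of this collar, with interiors in general position. Let $\delta'\subset D'$ be an innermost disc bounded by an interior intersection circle, or $\delta'=D'$ if there is no such circle. Let $\delta\subset D$ be the disc with the same boundary.

The sphere $\delta\cup\delta'$ misses the connected set $C\cup\text{legs}\cup\partial U$. So it bounds a ball missing that set, and hence also missing $Q\setminus\delta$. Either the ball misses $L$, or it meets $L$ in one arc running from $\delta$ to $\delta'$. That arc is unknotted because $L$ is. In both cases we can push $\delta$ across the ball to $\delta'$, preserving the singular set.

If $\delta'\ne D'$, pushing slightly further reduces the number of intersection circles. If $\delta'=D'$, the move carries $Q$ to $Q'$. ∎
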